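\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,tikz,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{open}{Open problem}

\begin{document}

\title{A Short Proof that Caterpillars are Antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A graph with $m$ edges is \emph{antimagic} if its edges can be numbered $1,\dots,m$ so that no two vertices have the same sum of incident numbers. Lozano, Mora, Seara, and Tey proved that every caterpillar of order $n$ has such a numbering, and that one can be found in time $O(n\log n)$. We give a short proof of their theorem. It rests on one observation: under a suitable greedy rule, each partial sum created at an inner vertex is larger than all those created before it. The same observation shows that the rule runs in time $O(n)$.
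\end{abstract}

\section{Introduction}\label{sec:int}

Throughout, graphs are finite and simple, and $[a,b]$ stands for the set of integers from $a$ to $b$. Let $G$ be a graph with $m$ edges and let $\phi:E(G)\to[1,m]$ be a bijection. The \emph{vertex sum} $s(v)$ is the total of the labels $\phi(e)$ over the edges $e$ at $v$. If $s$ is injective, then $\phi$ is an \emph{antimagic labeling} and $G$ is said to be \emph{antimagic}. The subject goes back to a conjecture of Hartsfield and Ringel.

\begin{conjecture}\cite{HR}\label{conj1}
A connected graph with at least three vertices always has an antimagic labeling.
\end{conjecture}

The conjecture has been verified for dense graphs~\cite{AKLRY}, regular graphs~\cite{ChLPZ,CLZ} and, recently, graphs of minimum degree at least seven~\cite{DY}; further classes are listed in~\cite{G}. For trees, it is known to hold when at most one vertex has degree two~\cite{KLR,LWZ}, but the general case appears to be open.

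A \emph{caterpillar} is a tree with at least three vertices whose non-leaf vertices induce a path, the \emph{spine}. Lozano, Mora, and Seara~\cite{LMS} settled the caterpillars with many leaves or a long tail, and Deng and Li~\cite{DL} those of maximum degree three. Lozano, Mora, Seara, and Tey~\cite{LMST} then settled all caterpillars with an $O(n\log n)$ algorithm. Mora and Tey~\cite{MT} adapted that algorithm to connected graphs in which each vertex of degree at least three is adjacent to a leaf. Our purpose is to give a simpler proof of the theorem of~\cite{LMST}, in the following form.

\begin{theorem}\label{th:main}
Every caterpillar has an antimagic labeling. For a caterpillar of order $n$, such a labeling can be computed in time $O(n)$, and hence in time $O(n\log n)$.
\end{theorem}

The construction builds on earlier ideas. Small and large labels alternate along a path, as in~\cite{LMS,LMST}. The run of small labels is interrupted to label a pendant edge when a partial sum is reached by the large labels; this device is due to~\cite{LMST} and is used with a threshold in~\cite{MT}. Handing out increasing labels in increasing order of partial sums is a standard tool (see, e.g., \cite{LMS}).

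Both~\cite{LMST} and~\cite{MT} label pendant edges in three different ways: some arbitrarily, some by interruption, and the rest after a final sort. The proof in~\cite{LMST} then derives formulas for the labels, separates light from heavy vertices, bounds the sums in each class, and compares light vertices with those of degree two case by case. Here all edges off the path obey one rule, and we follow \emph{all} the partial sums as they are created, not just the final ones. They form an increasing sequence (Lemma~\ref{lemma:record}), and this fact replaces the formulas, the estimates, the comparison by degrees, and the sort.

Section~\ref{section:algorithm} describes the algorithm and Section~\ref{section:proof} proves Theorem~\ref{th:main}. No earlier result is used.

\section{Construction of an Antimagic Labeling}\label{section:algorithm}

Let $C$ be a caterpillar with $m=n-1$ edges. Extend the spine by a leaf adjacent to its last vertex. If the resulting path has odd length, extend it also by another leaf adjacent to its first vertex. These leaves exist because the ends of the spine have degree at least two in $C$. We obtain a path $P=(v_0,\dots,v_{2h})$, with $h\ge1$, in which $v_{2h}$ is a leaf of $C$.

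As in~\cite{LMST}, the edges $e_i=\{v_{i-1},v_i\}$ are called \emph{pathedges} and all other edges \emph{legs}. Put
\[ S=\{v_0,\dots,v_{2h-1}\} \qquad\text{and}\qquad M=m-h. \]
Every vertex outside $S$ is a leaf, joined to $S$ by a leg or by $e_{2h}$. While the labeling is being built, $s(v)$ denotes the \emph{partial sum} at $v$, that is, the total of the labels placed so far on edges at $v$.

\medskip
In the first step, $e_{2j-1}$ receives the label $M+j$, for $j\in[1,h]$. At this point
\begin{equation}\label{eq:start}
s(v_{2j-2})=s(v_{2j-1})=M+j \qquad (1\le j\le h).
\end{equation}

In the second step, the other $M$ edges receive the labels $1,2,\dots,M$, used in this order. Say that a vertex of $S$ is \emph{waiting} if all its pathedges are labeled and at least one of its legs is not. We proceed in \emph{rounds}, numbered $t=M+1,M+2,\dots$, until every edge is labeled. Round $t$ has two parts.
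\begin{enumerate}
\item[(a)] Each waiting vertex $v$ with $s(v)=t$ is \emph{served}: one of its unlabeled legs receives the next label.
\item[(b)] If $t=M+j$ with $j\le h$, then $e_{2j}$ receives the next label.
\end{enumerate}
The procedure is summarized in Algorithm~\ref{algo} and illustrated in Figure~\ref{fig:example}.

\begin{algorithm}[ht]
\caption{Greedy labeling of a caterpillar.}\label{algo}
\textbf{Input:} A caterpillar $C$, with $P$, $h$, and $M$ as above\\
\textbf{Output:} An antimagic labeling $\phi$ of $C$
\begin{algorithmic}[1]
\Statex \textbf{STEP 1:} The large labels
\For{$j=1$ to $h$}
  \State $\phi(e_{2j-1})\leftarrow M+j$
\EndFor
\Statex \textbf{STEP 2:} The small labels
\For{$t=M+1,M+2,\dots$ until every edge is labeled}
  \ForAll{waiting vertices $v$ with $s(v)=t$}
    \State give the least unused label to one unlabeled leg at $v$
  \EndFor
  \If{$t\le m$}
    \State give the least unused label to $e_{2(t-M)}$
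  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.35cm,y=1.2cm,font=\small,
  vx/.style={circle,fill,inner sep=1.6pt}]
\foreach \i in {0,...,8}{
  \node[vx] (v\i) at (\i,0) {};
  \node at (\i,0.55) {$v_{\i}$};
}
\foreach \i/\j/\lab in {0/1/9,2/3/10,4/5/11,6/7/12}
  \draw[line width=1.6pt] (v\i) -- node[above] {$\lab$} (v\j);
\foreach \i/\j/\lab in {1/2/1,3/4/3,5/6/5,7/8/6}
  \draw (v\i) -- node[above] {$\lab$} (v\j);
\node[vx] (a) at (1,-1) {};
\node[vx] (b) at (1.7,-1) {};
\node[vx] (c) at (2.3,-1) {};
\node[vx] (d) at (5,-1) {};
\draw (v1) -- node[left] {$2$} (a);
\draw (v2) -- node[left] {$4$} (b);
\draw (v2) -- node[right] {$7$} (c);
\draw (v5) -- node[right] {$8$} (d);
\end{tikzpicture}

\bigskip
{\small
\begin{tabular}{l|cccccccc}
label    & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
round    & 9 & 10 & 10 & 11 & 11 & 12 & 15 & 16\\
ends in $S$ & $v_1,v_2$ & $v_1$ & $v_3,v_4$ & $v_2$ & $v_5,v_6$ & $v_7$ & $v_2$ & $v_5$\\
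new sums & $10,11$ & 12 & $13,14$ & 15 & $16,17$ & 18 & 22 & 24
\end{tabular}}
\caption{A run with $m=12$, $h=4$, and $M=8$. Thick edges are labeled in Step~1. The table follows Step~2; note that its last row is increasing.}
\label{fig:example}
\end{figure}

\section{Proof of Theorem~\ref{th:main}}\label{section:proof}

Each time Step~2 labels an edge, we write down the new partial sum at each of its ends that lies in $S$, taking $v_{2j-1}$ before $v_{2j}$ when the edge is $e_{2j}$. We call the resulting sequence the \emph{record}. Correctness and efficiency both come from the next lemma.

\begin{lemma}\label{lemma:record}
The values recorded in round $t$ are greater than $t$, and the record is strictly increasing.
\end{lemma}

\begin{proof}
Suppose that the label $a$ is used in round $t$. If it goes to a leg, the recorded value is $t+a$. If it goes to $e_{2j}$, then $t=M+j$. Neither end of $e_{2j}$ has been waiting before, so its ends in $S$ still have the sums given in~\eqref{eq:start}. The recorded values are therefore $t+a$ and, if $j<h$, also $t+a+1$. This proves the first claim.

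The label $a+1$, if it is used in Step~2, is used in some round $t'\ge t$, and the first value it produces is $t'+a+1>t+a$. If $a$ went to a pathedge, then it was the last label of its round, so $t'>t$ and $t'+a+1>t+a+1$.
\end{proof}

\subsection{Proof of Correctness}\label{subsec:correctness}

All pathedges are labeled by the end of round $m$. If $v_0$ has a leg, it is served in round $M+1$. Whenever a vertex starts waiting during Step~2, or is still waiting after being served, its sum has just been recorded. By Lemma~\ref{lemma:record} this sum is the number of a later round, and the vertex is served in that round. Hence all legs are eventually labeled, and $\phi$ is a bijection onto $[1,m]$.

The vertices outside $S$ are leaves whose edges are labeled in Step~2, so their sums are distinct and at most $M$. If $v_0$ has no leg, then $s(v_0)=M+1$. Every other vertex of $S$ lies on an edge labeled in Step~2, so its final sum is the last value recorded for it. By Lemma~\ref{lemma:record}, these values are distinct and greater than $M+1$. Thus $\phi$ is antimagic.

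\subsection{Proof of Efficiency}\label{subsec:efficiency}

We count operations on integers of $O(\log n)$ bits. Finding $P$ and performing Step~1 take time $O(n)$. For Step~2, keep the waiting vertices in a first-in, first-out queue, which initially holds $v_0$ if $v_0$ has a leg. A vertex leaves the queue when it is served. It is appended whenever its sum is recorded, provided that it still has an unlabeled leg.

By Lemma~\ref{lemma:record}, the sums in the queue increase strictly from front to back, and we saw above that none is smaller than the number of the current round. So part~(a) only needs to inspect the front vertex, and a round takes constant time. After round $m$, we skip the idle rounds by setting $t$ equal to the sum at the front vertex. Every round performed then labels an edge, so there are at most $M$ of them and the total time is $O(n)$. This completes the proof of Theorem~\ref{th:main}.\qed

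\bigskip
A queue replaces sorting in the same way in van Leeuwen's construction of Huffman trees~\cite{vL}. The logarithmic factor in~\cite{LMST} could also be removed by radix sort, so the gain here lies in the proof more than in the time bound.

\section{Conclusions and Open Problems}

Mora and Tey~\cite{MT} showed that, for caterpillars among other graphs, $[1,m]$ may be replaced by an increasing arithmetic progression of positive numbers. The proof of Lemma~\ref{lemma:record} only needs the gaps between consecutive labels to be non-increasing.

\begin{corollary}\label{cor:concave}
Let $0<\ell_1<\dots<\ell_m$ be real numbers such that $\ell_{i+1}-\ell_i$ is non-increasing in $i$. Every caterpillar with $m$ edges can be labeled bijectively with these numbers so that its vertex sums are distinct.
\end{corollary}

\begin{proof}
Run the algorithm with $\ell_i$ in place of the label $i$. The rounds are now indexed by increasing real numbers: the next round $t$ is the least value, beyond the previous round, that is a label used in Step~1 or the sum at a waiting vertex. Part~(b) labels $e_{2j}$ in round $t=\ell_{M+j}$. If it uses $\ell_a$ and $j<h$, the recorded values are $t+\ell_a$ and $\ell_{M+j+1}+\ell_a$. The next value is $t'+\ell_{a+1}$ for some $t'>t$, and since $a<M+j$,
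\[ t'+\ell_{a+1}>\ell_{M+j}+\ell_{a+1}\ge \ell_{M+j+1}+\ell_a . \]
The rest of Lemma~\ref{lemma:record} and Subsection~\ref{subsec:correctness} use only that the labels are positive and increasing.
\end{proof}

The condition on the gaps is needed in our argument only because a pathedge changes two sums at once. This suggests asking whether caterpillars are \emph{universal antimagic}, in the terminology used in~\cite{MT}.

\begin{open}
Does Corollary~\ref{cor:concave} hold without the condition on the gaps?
\end{open}

The argument also relies on every non-leaf vertex meeting an edge labeled in Step~1. This can fail for lobsters, the trees whose non-leaf vertices induce a caterpillar, and we leave unanswered the question of~\cite{LMST} on their antimagicness.

\begin{open}
Can the greedy rule be modified so that it labels every lobster antimagically?
\end{open}

\end{document}
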